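# Nilpotent Lie algebras and minimal algebras of dimension seven over any field of characteristic not 2 or 3

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Minimal algebras generated in degree 1 correspond, through the Chevalley–Eilenberg complex, to nilpotent Lie algebras. Put Λₙ = k^×/(k^×)ⁿ. Bazzoni and Muñoz [BM] showed that there are 26 + 4|Λ₂| of them in dimension 6 when char k ≠ 2; see also [dG]. They deduced the rational homotopy types of 6-dimensional nilmanifolds. Characteristic 2 was settled in [CGS].

In dimension 7 the classification was known:

- over ℂ [Se], and over ℝ and algebraically closed fields of characteristic not 2 [G];
- over finite prime fields [OV, Sc];
- over general fields, in nilpotency class 2 [St, B].

The rational forms of some special algebras were also known [Ba, DW]. To my knowledge, no classification over ℚ was available. We give one over every field of characteristic not 2 or 3. Write (a,b)ₖ for the quaternion algebra with i² = a, j² = b.

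**Theorem.** Let k be any field with char k ≠ 2, 3. The isomorphism classes of 7-dimensional nilpotent Lie algebras over k, equivalently of 7-dimensional minimal algebras generated in degree 1, are in bijection with the disjoint union of:

- 124 points;
- 3 copies of k and 2 copies of k^×;
- 23 copies of Λ₂ and 2 copies of Λ₃;
- the set Cub of isomorphism classes of cubic étale k-algebras;
- the set Quat of isomorphism classes of quaternion k-algebras;
- X = {(a,b) ∈ Λ₂ × Λ₂ : (a,b)ₖ is split};
- Y = {(a,t) ∈ Λ₂ × k^× : (a,t)ₖ is split}.

Explicit representatives are given in §§3–6. The bijection commutes with field extension.

Section 8 deduces the rational homotopy types of all 7-dimensional nilmanifolds and a local–global principle.

The proof starts from the following result.

**Gong's theorem [G].** Over an algebraically closed field of characteristic not 2 or 3, the indecomposable 7-dimensional nilpotent Lie algebras are 119 listed algebras and the six one-parameter families 147E, 1357M, 1357N, 1357S, 12457N and 123457I. Different labels give non-isomorphic algebras.

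The equations are reproduced in [CF]. For each entry we determine whether it descends to k and find all its k-forms. Galois cohomology was used for related problems in [DW, BDG].

## 2. Notation and tools

Let M = (∧V,d) have generators x₁,…,x₇, and let 𝔤 be its Lie algebra, with dual basis e₁,…,e₇. We write M as (dx₁,…,dx₇) and abbreviate xᵢxⱼ to ij.

Put H = W₁ = V ∩ ker d and Wᵢ₊₁ = V ∩ d⁻¹(∧²Wᵢ). The *layers* are Fᵢ = Wᵢ/Wᵢ₋₁, and their dimensions form the *type* of M.

We use Gong's labels and, up to rescaling and renumbering, his bases, with these changes:

- In 247E, F, G, H, R we use the coordinates x₂ ± x₃. For G and H we also add multiples of x₁.
- In 2457L and 12457L, N we use x₁ ± x₂.
- In 2357A and 23457E, F we subtract the generator with differential 23 from the one with differential 14+23.

**Until §7, k is perfect.** Let K be its algebraic closure. Let G be the algebraic group of automorphisms of M over K, and U its unipotent radical. The k-forms of M are classified by H¹(k,G). We use the standard facts on twisting in [S, I.5, III.1–2].

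**Lemma 1.** If G = U ⋊ S over k, the forms of M are classified by H¹(k,S). Suppose also that S is the stabilizer of d in a k-subgroup R ⊂ GL(V) isomorphic to a product of general linear groups. Then the forms correspond to the R(k)-orbits of k-rational differentials in R(K)·d.

*Proof.* Every twist of U has trivial H¹, so H¹(k,G) → H¹(k,S) is injective. The splitting makes it surjective. The orbits are classified by the kernel of H¹(k,S) → H¹(k,R), and H¹(k,R) = 1. ∎

Let D be the group of diagonal automorphisms, and T = D°. The character group of D has generators w₁,…,w₇, with a relation wᵢ + wⱼ = wₘ whenever ij occurs in dxₘ.

Let Σ be the group of automorphisms of the character lattice of T that preserve the multiset of weights on each layer. Then N_G(T)/Z_G(T) embeds in Σ.

**Lemma 2.** If Σ = 1 and Z_G(T) = U₀ ⋊ D with U₀ connected unipotent, then G = U ⋊ D.

*Proof.* The torus T is maximal and its Weyl group is trivial. Hence G° is solvable and equals U ⋊ T. By conjugacy of maximal tori, G = G°N_G(T) = UD. Finally, U ∩ D = 1. ∎

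The next argument is familiar for Carnot gradings; compare [C].

**Lemma 3.** Suppose M is filtered over k and is isomorphic over K, as a filtered algebra, to gr M. Then M ≅ gr M over k.

*Proof.* The filtered isomorphisms inducing the identity on gr M form a torsor under a unipotent group U′ of automorphisms of gr M. The grading contracts U′ to the identity. So U′ is connected and the torsor is trivial. ∎

## 3. Abelian factors and class two

The algebra 𝔤 has an abelian direct factor exactly when some central z lies outside [𝔤,𝔤]. This condition is unchanged by field extension.

Given two such elements z and z′, choose ℓ ∈ H with ℓ(z) = 1 and ℓ(z′) ≠ 0. Then v ↦ v + ℓ(v)(z′−z) is an automorphism taking z to z′. So 𝔥 ⊕ k determines 𝔥. By [BM, Table 1], these algebras contribute 26 points and 4 copies of Λ₂.

By [B, Theorem 1 and its proof], class two consists of 10 points, 2 copies of Λ₂, and Quat. The algebras without an abelian factor are:

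- 17, 27A, 27B, 37A and 37C, each with one form;
- the forms (0,0,0,0, 13+s·24, 14+23, 12) of 37B, for s ∈ Λ₂;
- the forms (0,0,0,0, 12+34, 13+a·24, 14−b·23) of 37D, for (a,b)ₖ ∈ Quat.

The only remaining algebra that is decomposable over K is L₃ ⊕ L₄. It is treated in §5.

## 4. Algebras with G = U ⋊ D

Each heading in Table 1 gives the initial differentials, and each row completes them. The last column gives the T-weights of the closed generators, in order. They determine the other weights. Here a, b, c are independent characters.

A dagger means that a closed generator has weight zero. A star means that none does, but the weight of some closed generator is repeated in V.

**Table 1: 79 algebras and three families**

```
(0,0,0,0,12,14+23, ...)
 137C      16−35                       a,b,c,b+c−a
 137D      16+24−35                    a,2a,b,a+b
(0,0,0,12,13, ...)
 147B      0, 14+26+35                 a,2b−a,b,2a
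 247B      14, 35                      a,b,c
 247C      14+35, 15                   a,2b−a,b
 247D      14, 25+34                   a,b,c
 247G      24, 14+35                   a,2b−a,b
 247I      25+34, 35                   a,b,c
 247J*     15+35, 25+34                a,b,a
 247K      14+35, 25+34                a,2b−a,b
 247L      14+23, 15                   a,b,2a
 247M      14+23, 35                   a,b,2a
 247O      14+35, 15+23                2,4,3
 247Q      14+23, 25+34                a,b,2a
(0,0,12,0,0, ...)
 257A      13+24, 15                   a,b,2a,c
 257B      13, 14+25                   a,b,c,a+c−b
 257C      13+24, 25                   a,b,2a,c
 257D      13+24, 14+25                a,b,2a,3a−b
 257E      13+45, 24                   a,b,c,2a+b−c
 257F      23+45, 24                   a,b,c,a+2b−c
 257G      13+45, 15+24                2a,b,3a,a+b
 257H      13+24, 45                   a,b,2a,c
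 257I*     13+14, 15+23                a,b,a+b,2b
 257L      13+24, 23+45                a,b,2a,2b−a
(0,0,12,0, ...)
 357B      13, 23, 14                  a,b,c
 357C      13+24, 23, 14               a,b,2a
 1357D     23, 24, 16+25+34            a,b,2b
 1357E     23, 24, 25+46               2b−2a,a,b
 1357G     23, 14, 16+25               a,b,3b−a
 1357H*    23, 14, 16+25+26−34         1,1,2
 1357I     23, 14, 25+46               a,2b,3b
 1357J     23, 14, 13+25+46            4,2,3
(0,0,12,0,13+24,14, ...)
 1357L*    15+23+½(26+34)              1,2,2
 1357M     15+λ·26+(1−λ)·34            a,b,2a
 1357N*    15+λ·23+34+46               1,2,2
(0,0,0,12, ...)
 1357A     14+23, 0, 15+26−34          a,b,2a,3a
 1357B*    14+23, 0, 15+36−34          a,b,2a,a+b
 1357C*    14+23, 0, 15+24+36−34       1,2,2,3
 2357A     14, 23, 15+16−34            a,b,2a
 12357A    14+23, 15−34, 16−35         a,b,2a
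 12357C    14+23, 15−34, 16+24−35      1,3,2
(0,0,12,13,0, ...)
 2457A     14, 15                      a,b,c
 2457B     25, 14                      a,b,c
 2457C     14+25, 15                   a,b,3a
 2457D*    14+23+25, 15                1,2,3
 2457F     14+23, 15                   a,2a,b
 2457H     23, 14+25                   a,b,3a
 2457I     14+23, 25                   a,2a,b
 2457J*    14+23, 23+25                1,2,3
 2457K     15+23, 14+25                2,3,6
 12457A    14+25, 16+35                a,b,3a
 12457B†   14+25, 16+25+35             0,1,0
 12457C    14+25, 26−34                a,b,3a
 12457D    14+25, 15+26−34             2,1,6
 12457E*   14+23+25, 16+24+35          1,2,3
 12457F*   14+23+25, 26−34             1,2,3
(0,0,12,13,23,15+24, ...)
 2457M     14                          a,b
 12457H    16+34                       a,b
 12457I    16+25+34                    1,2
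 12457K†   14+16+34                    1,0
(0,0,12,13,14, ...)
 23457A    15, 23                      a,b
 23457B    25−34, 23                   a,b
 23457C    15, 25−34                   a,b
 23457D    15+23, 25−34                1,3
 23457E    23, 15+16+24                1,2
 23457F    23, 25+26−34                1,2
 13457A    0, 15+26                    a,b,4a
 13457B*   0, 15+23+26                 1,3,4
 13457C    0, 16+25−34                 a,b,2a+2b
 13457F    23, 15+26                   2,3
 13457G†   23, 16+24+25−34             0,1
 13457I†   23, 15+25+26−34             0,0
 123457A   15, 16                      a,b
 123457B   15, 16+23                   1,4
 123457C   15, 16+25−34                1,2
 123457D   15+23, 16+24                1,3
 123457E†  15+23, 16+23+24             0,0
 123457F†  15+23, 16+24+25−34          0,0
(0,0,12,13,14+23, ...)
 23457G    15+24, 25−34                1,2
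 13457D*   0, 15+24+26                 1,2,4
 13457E    0, 16+25−34                 1,2,6
 123457I   15+24, 16+λ·25+(1−λ)·34     1,2
```

The parameter λ is arbitrary; 1357M(0) is Gong's 2357B. Solving the weight relations gives D = T in every row.

**Table 2: here s ∈ k^× and D ≅ T × μₙ**

| Label | Equations | Weights | n |
|---|---|---|---|
| 247E* | (0,0,0,12,13,14,24+s·35) | a,b,b | 2 |
| 247R* | (0,0,0,12,13,14+23,24+s·35) | 1,2,2 | 2 |
| 1357F* | (0,0,12,0,23,24,13+25+s·46) | 2,1,2 | 2 |
| 12357B† | (0,0,0,12,14+23,15−34,16−35+s·23) | 0,1,0 | 2 |
| 12457J† | (0,0,12,13,23,15+24,14+16+34+s·25) | 0,0 | 2 |
| 123457H† | (0,0,12,13,14+23,15+24,16+25+s·23) | 0,0 | 2 |
| 12457G† | (0,0,12,13,0,14+23+25,26−34+s·15) | 0,0,0 | 3 |

**Proposition 4.** In Tables 1 and 2, G = U ⋊ D.

*Proof.* The group Σ fixes the sum of the weights on each layer. These sums span the rational character space in every row except 257H. There Σ also fixes a, because a and 2a are the only proportional weights on H; together with the sums, a spans the space. Thus Σ = 1 throughout.

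By Lemma 2, it suffices to study an automorphism φ commuting with T.

**Unmarked rows.** The vectors eᵢ dual to the closed generators are eigenvectors, because their weights are simple. Every nonzero dxⱼ contains a monomial occurring in no other differential. So each remaining eⱼ is a multiple of a bracket of earlier basis vectors. Hence φ is diagonal.

**Starred rows.** The same argument applies once we show that each closed generator xⱼ occurs in no φ(xᵢ) with i ≠ j.

In the following table, (i,j; m) means: if φ(xᵢ) involved xⱼ, then the image of some differential would contain the monomial m, which occurs in no differential. The entries are applied from left to right.

| Rows | Exclusions |
|---|---|
| 257I | (3,4; 24) |
| 1357B, 13457D | (4,6; 16) |
| 13457B | (3,6; 16) |
| 2457J, 12457E, 12457F | (3,5; 15) |
| 2457D | (3,5; 17) |
| 247J | (1,3; 23), (3,1; 14) |
| 247E, 247R | (2,3; 15), (3,2; 25) |
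| 1357C | (2,3; 13), (4,6; 16), (3,2; 26) |
| 1357F | (1,4; 26), (4,1; 16) |
| 1357H | (1,2; 24), (2,1; 13), (3,4; 24) |
| 1357N | (2,4; 16), (4,2; 26) |

For example, in 2457D, if φ(x₃) involves x₅, then φ(x₄) involves x₇, so φ(dx₆) contains 17.

The remaining starred row is 1357L. The exclusion (2,4; 16) gives

φx₁ = αx₁, φx₂ = βx₂, φx₄ = α²x₄ + εx₂, φx₆ = α³x₆ + αεx₃.

The ε-terms cancel in φ(26+34). The only condition is β = α², so Z_G(T) = 𝔾ₐ × T.

**Daggered rows.** The top layer is spanned by x₇, so N = ∧(x₁,…,x₆) is G-stable. Put ω = dx₇. An automorphism of N extends to M exactly when it preserves the line of [ω] in H²(N). Its extensions form an affine space.

The flag ⟨x₁⟩ ⊂ ⟨x₁,x₂⟩ ⊂ H is G-stable. Indeed, d(W₂) = ⟨12⟩, and for some i ≥ 2 the map Fᵢ₊₁ → H ⊗ Fᵢ induced by d has nonzero image inside x₁ ⊗ Fᵢ.

Comparing coefficients of the monomials of dx₅ and dx₆ shows that the diagonal entries of φ on H are those of a diagonal automorphism t of N. So φ = tν on N, with ν unitriangular on H.

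Write ≡ for equality modulo exact forms of N, and use dots for elements of ⟨x₁,x₂⟩. When dim H = 2, the map ν fixes x₁ and satisfies

νx₂ = x₂+γx₁, νx₃ = x₃+ux₂+vx₁, νx₄ = x₄+ux₃+wx₂+w′x₁. (1)

Only (f) and (g) below use that φ commutes with T.

(a) *123457E, F.* We have νx₅ = x₅+ux₄+wx₃+… and νx₆ = x₆+ux₅+(w+γ)x₄+cx₃+…. The classes of 23 and 16+24 are fixed, and

ν(25−34) ≡ 25−34 + (2w−u²−γ)·23.

There is no condition for E. For F the condition is γ = 2w−u².

(b) *123457H.* We have νx₅ = x₅+(u+γ)x₄+(w−v+γu)x₃+…, so ν(dx₆) ≡ 2γ·14. Thus γ = 0. Then νx₆ = x₆+ux₅+(w−v)x₄+cx₃+…, and the classes of 16+25 and 23 are fixed.

(c) *13457G, I.* We have νx₅ = x₅+ux₄+wx₃+… and νx₆ = x₆+γx₄+(γu−v)x₃+…. The classes of 15 and 16+24 are fixed, while

ν(26) ≡ 26 + γ(16+24), ν(25−34) ≡ 25−34 + γ·15.

In both rows the condition is γ = 0.

(d) *12457J, K.* Again ν(dx₆) ≡ 2γ·14, so γ = 0. Then νx₅ = x₅−vx₃+… and νx₆ = x₆−vx₄+ux₅+cx₃+…. The classes of 14, 25, 16+34 and 26−35 are all fixed.

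(e) *12457G.* Since 15 is not exact, νx₃ does not involve x₅. The coefficient of 16 in νω forces γ = 0. Then dx₆ shows that νx₄ does not involve x₅, so (1) holds. Write νx₅ = x₅+εx₁+ηx₂. We get νx₆ = x₆+ux₄+(w−v−ε)x₃+gx₅+… and

νω − ω ≡ (2w−u²−ε)·23 + (g+v)·25.

The conditions are ε = 2w−u² and g = −v.

(f) *12457B.* Commutation with T gives (1) with γ = v = w′ = 0. Also νx₅ = x₅+εx₁ and νx₆ = x₆+ux₄+(w−ε)x₃+zx₂. The classes of 16+35 and 25 are fixed.

(g) *12357B.* Here ν fixes x₁ and x₂, and

νx₃ = x₃+εx₁, νx₄ = x₄+ux₂, νx₅ = x₅+(u−ε)x₄+wx₂.

Since ν(dx₆) ≡ −2ε·14, we have ε = 0. Then νx₆ = x₆+ux₅+wx₄+zx₂, and the classes of 16−35 and 23 are fixed.

In every case, tν extends exactly when t extends to an element of D and ν satisfies the stated conditions. The admissible ν form an affine space, hence a connected unipotent group. This gives G = U ⋊ D directly in (a)–(e), and by Lemma 2 in (f) and (g). ∎

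**The forms.** By Lemma 1 and Hilbert 90, each algebra in Table 1, with λ ∈ k where applicable, has exactly one k-form.

Consider a K-isomorphism between two members of one λ-family. Since maximal tori are conjugate and Σ = 1, we may take it to commute with T. The argument above then makes it diagonal. It scales all monomials of dx₇ equally; for 1357N, compare 15 and 46 to get β = α². So λ is an invariant. By Galois invariance, a member descends to k exactly when λ ∈ k. Each family contributes one copy of k.

In Table 2, let R be the diagonal automorphism group of the algebra with the s-term deleted. It is a split torus acting on s by the n-th power of a primitive character, with stabilizer D. By Lemma 1, the forms are the displayed algebras with s ∈ Λₙ.

## 5. Algebras with a weight symmetry

In Tables 3 and 4, the closed generators have simple weights. The argument for unmarked rows gives Z_G(T) = D = T. Inspection of the weights gives |Σ| = 2.

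**Table 3**

| Label | Equations | Weights | SL₂ acts on |
|---|---|---|---|
| L₃⊕L₄ | (0,0,0,0,12,34,36) | a,b,c,c′ | x₁,x₂ |
| 157 | (0,0,12,0,0,0,13+24+56) | a,b,2a,c,2a+b−c | x₅,x₆ |
| 247A | (0,0,0,12,13,14,15) | a,b,c | x₂,x₃; x₄,x₅; x₆,x₇ |
| 257K | (0,0,12,0,0,13,23+45) | a,b,c,a+2b−c | x₄,x₅ |
| 1457A | (0,0,12,13,0,0,14+56) | a,b,c,3a+b−c | x₅,x₆ |
| 1457B | (0,0,12,13,0,0,14+23+56) | a,2a,c,5a−c | x₅,x₆ |

The subgroup S = T·SL₂ contains N_G(T), so G is connected. The reductive group G/U has Weyl group of order 2, and so has dimension dim T + 2. Hence G = U ⋊ S.

The group S is an extension of a split torus by SL₂, so H¹(k,S) = 1. Each algebra in Table 3 has one form.

**Table 4**

| Label | Equations | Weights | Form Mₛ |
|---|---|---|---|
| 137A | (0,0,0,0,12,34,15+36) | a,c−2a,b,c−2b | (0,0,0,0,13+s·24,14+23,15+s·26) |
| 137B | (0,0,0,0,12,34,15+24+36) | a,2b,b,2a | (0,0,0,0,13+s·24,14+23,15+s·26+34) |
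| 147A | (0,0,0,12,13,0,16+25+34) | c,a,b,a+b | (0,0,0,12,13,0,16+24−s·35) |
| 247F | (0,0,0,12,13,24,35) | c,a,b | (0,0,0,12,13,24+s·35,25+34) |
| 257J | (0,0,12,0,0,13+24,15+23) | a,b,2a,2b | (0,0,12,0,0,13+14−s·25,23+15−24) |
| 2457L | (0,0,12,13,23,14,25) | a,b | (0,0,12,13,23,14+s·25,15+24) |

In each row a signed permutation of the basis is an automorphism exchanging a and b. It interchanges the two elements of a canonical set Ω:

- For 137A, B, take the two lines of decomposable bivectors in d(W₂).
- For 147A, take the two components of {v ∈ ker x₁ : (ad v)² = 0}. The line ⟨x₁⟩ is canonical, as the common factor of d(W₂).
- For 247F and 2457L, take the two linear factors of the determinant of ad v between the last two lower central quotients.
- For 257J, consider Z₂(𝔤)/Z(𝔤) = ⟨e₃,e₄,e₅⟩. The condition rank(ad v) ≤ 1 defines the conic v₃² = v₄v₅. Take its two tangents through the point ⟨e₃⟩ = [𝔤,𝔤]/Z(𝔤).

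This automorphism therefore lies outside G°. It follows that G° = U ⋊ T and G/G° = Sym(Ω).

The symmetry permutes a basis of the character lattice. So every twist of G°/U is a product of Weil restrictions of 𝔾ₘ, and has trivial H¹. Hence H¹(k,G) → H¹(k,Sym(Ω)) = Λ₂ is injective.

To see that Mₛ maps to s, use the coordinates xᵢ ± √s·xᵢ₊₁, where

- i = 1,3,5 for 137A, B;
- i = 2,4 for 147A;
- i = 2,4,6 for 247F;
- i = 1,4,6 for 257J and 2457L.

After rescaling, these give the second column of Table 4, and changing the sign of √s interchanges the elements of Ω. Each row therefore contributes Λ₂.

## 6. The four remaining families

### 6.1. The algebras 12457L and 12457N

In the coordinates x₁ ± x₂, these are the algebras

E(s,p,q) = (0,0,12,13,23, 14+s·25, 16+s·35+p·14+q(15+24)), s ≠ 0.

The algebra 12457L is the case p = q = 0. Scaling x₁ and x₂ by α and β, and the other generators accordingly, gives an action of R = 𝔾ₘ²:

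(s,p,q) ↦ (sα²/β², pα, qα²/β).

An isomorphism between two members preserves ⟨x₁⟩, by dx₇. It also respects the quadratic forms x₁² + sx₂² up to a scalar, by dx₆. So it is diagonal on H. After composing with an element of R, it is the identity on H.

Calculation (d) of §4, made in the coordinates x₁ ± √(−s)·x₂, shows that such a map fixes the class of dx₇. Thus the K-isomorphism classes are the R(K)-orbits. Also G is the semidirect product of a connected unipotent group and the stabilizer in R.

If pq ≠ 0, normalize p = q = 1. Then s is an invariant, so it lies in k whenever the algebra descends. By Lemma 1, the k-classes are:

- E(s,1,1), for s ∈ k^×;
- E(s,0,0), E(s,1,0) and E(s,0,1), for s ∈ Λ₂.

### 6.2. Type (3,3,1): 357A, 247N, 247P, 147D and 147E

Over k, choose dx₄ = 23, dx₅ = 31 and dx₆ = 12. Modulo exact forms,

dx₇ = ∑ Aᵢⱼ xᵢx₃₊ⱼ,

where A is a nonzero 3×3 matrix. This form is closed exactly when tr A = 0.

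Adding elements of H to x₄, x₅, x₆ changes dx₇ by an exact form. Since ∧²H ≅ H^∨ ⊗ ∧³H, the algebra is classified by A up to conjugation and scaling.

If A is not cyclic, it is nilpotent of rank one or conjugate to a multiple of diag(1,1,−2). This gives dx₇ = 15 or dx₇ = 14+25−2·36.

If A is cyclic, with characteristic polynomial z³−pz−q, we may take

dx₇ = 15+26+q·34+p·35, where (p,q) ∼ (c²p,c³q) for c ∈ k^×.

The orbits are represented by (0,0), by (s,0) with s ∈ Λ₂, by (0,s) with s ∈ Λ₃, and by (s,s) with s ∈ k^×.

### 6.3. Pairs of matrices: 1357O, P, Q, R, S; 2357C, D; 2457E, G

Let A and B be nonzero traceless 2×2 matrices. Define P(A,B) by dx₁ = dx₂ = dx₄ = 0, dx₃ = 12, and

dx₅ = 13 + A₁₁·14 + A₁₂·24,

dx₆ = 23 + A₂₁·14 + A₂₂·24,

dx₇ = B₂₁·15 − B₁₁(16+25) − B₁₂·26 + tr(AB)·34.

This algebra is graded, with degrees 1,1,2,2,3,3,4. The last expression is the general closed 2-form of degree 4.

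Each algebra in the heading has this form, after renumbering and adding a multiple of x₄ to x₃ to make A traceless. No other entry does. Indeed, P(A,B) has type (3,1,2,1) and no abelian factor. The only other such entries are 2457H, J, K, whose maximal tori give no grading with degrees 1,1,2 on H.

The degree filtration is canonical. Its first term is the support of d(W₂), and its later terms are W₂, W₃, W₄. By Lemma 3, every k-algebra that becomes some P(A,B) over K is graded over k. The x₃-component of d identifies its degree 3 space with its degree 1 space. Choosing bases accordingly presents it as a P(A,B) over k.

An isomorphism induces a graded isomorphism. This acts on ⟨x₁,x₂⟩ by some g ∈ GL₂, and on x₄ and x₇ by scalars. Tracelessness prevents it from adding x₄ to x₃, so it acts on ⟨x₅,x₆⟩ by (det g)g. We must therefore classify pairs (A,B) under simultaneous conjugation and separate scaling.

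Write A² = aI, B² = bI and AB+BA = 2mI.

*Dependent pairs.* Take B = A. There is one nilpotent class, and the others are classified by a ∈ Λ₂.

*Independent pairs with m² = ab.* The trace form on ⟨A,B⟩ is degenerate, so this plane is conjugate over k to ⟨h,e⟩, in standard 𝔰𝔩₂ notation. The Borel subgroup acts doubly transitively on h + ke. There are three classes: (e,h), (h,e) and (h,h+e).

*Pairs with m² ≠ ab.* The pair identifies M₂(k) with the Clifford algebra of aξ² + 2mξη + bη². So a pair with given (a,m,b) exists exactly when this Clifford algebra splits. By Skolem–Noether it is unique up to conjugacy. Scaling acts by (a,m,b) ↦ (c²a, cc′m, c′²b).

- If m = 0, we obtain X.
- If m ≠ 0 and a = 0, normalize m = 1. The Clifford algebra splits. We obtain one point, b = 0, and one copy of Λ₂.
- If m ≠ 0 and a ≠ 0, normalize m = 1. Complete invariants are a ∈ Λ₂ and t = 1−ab ∈ k^×. The matrix B − A/a anticommutes with A and has square −t/a. So the Clifford algebra is (a,−t/a)ₖ ≅ (a,t)ₖ, and we obtain Y.

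For explicit representatives, let A have rows (0,a), (1,0), and let C have rows (ξ,−aη), (η,−ξ). For X, take B = C with ξ²−aη² = b. For Y, take B = C + A/a with ξ²−aη² = −t/a.

### 6.4. The algebra 247H

By Lemma 3, every form is graded by its layers. Choose dx₄ = 12 and dx₅ = 13. The map

Q ↦ ½((∂₂Q)x₄ + (∂₃Q)x₅)

identifies S²H/⟨x₁²⟩ with the closed elements of H ⊗ F₂. So the algebra is described by a three-dimensional space 𝒩 ⊂ S²H containing x₁². Isomorphisms correspond to linear equivalences of such spaces that preserve ⟨x₁⟩.

For 247H, the image of 𝒩 in S²(H/⟨x₁⟩) contains exactly two lines of squares. They are defined over a separable extension. Completing these squares gives

𝒩 = ⟨x₁², u² + 2c·x₁v, v² + 2c′·x₁u⟩,

and 247H is the case cc′ ≠ 0. The plane ⟨u,v⟩ is unique, so it is defined over k. Choose x₂, x₃ to be a k-basis of it. Then

𝒩 = ⟨x₁², ∂₂f + 2x₁x₃, ∂₃f − 2x₁x₂⟩

for a unique binary cubic f(x₂,x₃) over k, proportional to u³/c − v³/c′.

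Every binary cubic with nonzero discriminant is a sum of two cubes over K, so every such f occurs. Since the plane is canonical, the forms are classified by f up to GL₂(k) and scaling. This is the classification of the étale subschemes {f = 0} ⊂ ℙ¹ of degree 3, and it gives Cub.

The étale algebra k[z]/(z³+3pz+q) corresponds to

(0,0,0,12,13, 15+24+p·35, −14+p(25+34)+q·35), with 4p³+q² ≠ 0.

## 7. Imperfect fields

Now let k be any field of characteristic at least 5. We must exclude inseparable forms.

**Lemma 5.** Let δ be a nilpotent derivation of a nilpotent Lie algebra 𝔤 of dimension at most 7. Then Eₜ = ∑ᵢ₌₀⁴ (tδ)ⁱ/i! is an automorphism for every t.

*Proof.* Put 𝔤₁ = 𝔤 and 𝔤ᵢ₊₁ = [𝔤,𝔤ᵢ] + δ𝔤ᵢ. This Lie filtration decreases strictly until it vanishes, so 𝔤₈ = 0.

The alternating map [Eₜx,Eₜy] − Eₜ[x,y] is a combination of brackets [δⁱx,δʲy] with i+j ≥ 5. It takes values in 𝔤₇ and factors through 𝔤/𝔤₂. If 𝔤₇ ≠ 0, then dim 𝔤/𝔤₂ = 1. In either case the map vanishes. ∎

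Thus every nilpotent derivation is tangent to the reduced automorphism group.

**The families of §§6.2–6.4.** Perfectness was used only in Lemma 3. By Lemma 5, the group U′ there is smooth. Being contracted by 𝔾ₘ, it is split [CGP, Proposition 2.1.10]. So its torsors are trivial and Lemma 3 remains valid.

**Smoothness in §§4, 5 and 6.1.** The calculations of automorphisms in §4 and §6.1, and of Z_G(T) in §5, only compare coefficients and divide by 2 and by invertible diagonal entries. They therefore hold over every local K-algebra.

Over the dual numbers, they show that a derivation of T-weight zero is the sum of a diagonal derivation and a nilpotent one. Derivations of nonzero weight are nilpotent. The group D is smooth, since the torsion of its character group has order at most 3. By Lemma 5, the automorphism group scheme is smooth. Hence every form becomes isomorphic to its model over the separable closure of k.

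**Algebras without moduli.** Except for the three λ-families and E(s,1,1), the models can be taken over the prime field. Their unipotent radicals are split. Twists of these radicals remain split, because splitness of a unipotent group is insensitive to separable extension [CGP, Theorem B.3.4]. All the cohomological arguments therefore apply with the separable closure in place of K.

**Families with moduli.** Suppose M becomes a member M(λ) of one of the three families over K. Its smooth automorphism group has a maximal torus defined over k, by Grothendieck's theorem. This torus is split, since Galois acts on its characters through Σ = 1. So M is graded over k, and we may choose the K-isomorphism to be graded.

Its two pullbacks give a graded isomorphism M(λ⊗1) ≅ M(1⊗λ) over K ⊗ₖ K. Over each localization, this isomorphism is diagonal and preserves the parameter. Hence λ⊗1 = 1⊗λ, that is, λ ∈ k. The graded isomorphisms M → M(λ) now form a T-torsor, which is trivial.

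For E(s,1,1), the same pullback argument, without a grading, gives s ∈ k. By calculation (d), its automorphism group is an affine space over the separable closure. It is therefore split unipotent, by Lazard's theorem [DG, IV, §4, 4.1]. So there is just one form.

The results cited in §3 already hold over imperfect fields.

## 8. Conclusion and consequences

The following table collects the results. Its middle column accounts for all 119 isolated entries of Gong's list. His six families were treated in §4 and §§6.1–6.3.

| Section | Isolated entries | Classes over k |
|---|---|---|
| 3 | 7 | 31 points, 5Λ₂, Quat |
| 4 | 87 | 79 points, 3 copies of k, 6Λ₂, Λ₃ |
| 5 | 11 | 6 points, 6Λ₂ |
| 6.1 | 1 | 3Λ₂, k^× |
| 6.2 | 4 | 3 points, Λ₂, Λ₃, k^× |
| 6.3 | 8 | 5 points, 2Λ₂, X, Y |
| 6.4 | 1 | Cub |

Adding the last column gives the stated bijection. The explicit models show that it commutes with field extension. This proves the Theorem. ∎

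**Corollary 6.** The rational homotopy types of 7-dimensional nilmanifolds are classified by the Theorem with k = ℚ. For a field F of characteristic zero, two of them have the same F-homotopy type exactly when they lie in the same component of the union and their parameters become equal over F.

*Proof.* By the theorems of Mal'cev and Nomizu, the minimal models of nilmanifolds are exactly the Chevalley–Eilenberg complexes of rational nilpotent Lie algebras; see [BM, §1]. ∎

**Corollary 7.** If q is a prime power coprime to 6, there are 7q + 174 + 2·gcd(q−1,3) nilpotent Lie algebras of dimension 7 over 𝔽_q.

*Proof.* Substitute |Λ₂| = 2, |Λ₃| = gcd(q−1,3), |Cub| = 3, |Quat| = 1, |X| = 4 and |Y| = 2(q−1). ∎

For prime q this agrees with Vaughan-Lee's formula, recorded in [Sc, §3]. For q = 5 it gives Schneider's computer count of 211. Neither was used in the proof, so both are independent checks.

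**Corollary 8.** Nilpotent Lie algebras of dimension at most 7 over a number field are isomorphic if they are isomorphic over every completion. Over ℚ, the p-adic completions suffice. Consequently, finitely generated torsion-free nilpotent groups of Hirsch length at most 7 with isomorphic profinite completions are commensurable.

*Proof.* By the cancellation argument of §3, we may add abelian factors and assume that the dimension is 7. One completion determines the component and any parameter in k.

Square and cube classes are determined by the finite places, by Grunwald–Wang. So are cubic étale algebras, by Chebotarev. Quaternion algebras are determined by their local invariants, and over ℚ reciprocity determines the real invariant from the others.

Finally, the profinite completion of such a group determines every p-adic completion of its rational Mal'cev Lie algebra, and that Lie algebra determines the commensurability class. ∎
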